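\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pol}{\mathcal{P}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Complex symmetric weighted composition operators]{Complex symmetric weighted composition operators beyond linear fractional symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem of Garcia and Hammond of deciding which composition operators on the Hardy space $H^2$ are complex symmetric with respect to some conjugation. We solve it for all symbols that do not fix the origin, with no boundary regularity assumed, and for all symbols that are analytic across the unit circle. In both cases the symbol must be linear fractional. We show that this is false in general, since lens maps induce complex symmetric operators. We also determine the complex symmetric weighted composition operators whose weight and symbol are analytic across the circle and whose symbol has an iterate mapping the closed disk into the open disk.
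\end{abstract}
\maketitle

\section{Introduction}

Let $\D$ be the open unit disk, $\T$ the unit circle and $H^2$ the Hardy space of $\D$. An analytic self-map $\varphi$ of $\D$ and an analytic function $f$ on $\D$ give rise to the composition operator $C_\varphi g=g\circ\varphi$ and the weighted composition operator $W_{f,\varphi}g=f\cdot(g\circ\varphi)$. A relation between such an operator and its adjoint tends to restrict $f$ and $\varphi$ severely. Cowen and Ko \cite{CK} found the self-adjoint operators $W_{f,\varphi}$. Bourdon and Narayan \cite{BNa} found the unitary ones, as well as the normal ones whose symbol fixes a point of $\D$. Le \cite{Le} extended these results to the unit ball. In each case $\varphi$ is a linear fractional map.

All these operators are complex symmetric. A \emph{conjugation} on a Hilbert space is a conjugate-linear isometry $J$ with $J^2=I$, and a bounded operator $W$ is \emph{complex symmetric} if $W=JW^*J$ for some conjugation $J$ \cite{GP}. Garcia and Hammond \cite{GH} asked which weighted composition operators have this property. In particular, they asked for a characterization of the complex symmetric composition operators on $H^2$ \cite[Question 2]{GH}. For a prescribed conjugation such as $Jg(z)=\overline{g(\overline z)}$, the question can be answered by a computation with kernel functions \cite{GH,JKKL}. The difficulty of the general problem is that $J$ is unknown.

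Automorphic symbols were treated by Bourdon and Noor \cite{BNo} and by Gao and Zhou \cite{GZ}. Narayan, Sievewright and Thompson \cite{NST} found non-automorphic linear fractional examples, and the linear fractional case was completed in \cite{GZ}. For other symbols, necessary conditions appear in \cite{GH,BNo}, and Noor and Severiano \cite{NS} reformulated the problem in terms of the powers of the Koenigs function. On the Fock space, where boundedness already forces the symbol to be affine, a characterization was recently given by Sang and Zhao \cite{SZ}. As far as we know, it has remained open whether the symbol of a complex symmetric composition operator on $H^2$ must be linear fractional.

In this paper we obtain three results about general symbols.
\begin{enumerate}[(1)]
\item The symbol need not be linear fractional. The lens maps, and a second family derived from them, induce complex symmetric operators (Theorem \ref{T:lens}).
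\item Every such example fixes the origin and fails to be analytic across $\T$. For all other symbols we answer the question of Garcia and Hammond by an explicit list (Theorem \ref{T:CO}). For instance, if $\varphi$ is any analytic self-map with $\varphi(0)\ne0$, then $C_\varphi$ is complex symmetric exactly when $\varphi$ is an involution or an affine map with a fixed point in $\D$.
\item When $f$ and $\varphi$ are analytic across $\T$ and an iterate of $\varphi$ maps $\overline\D$ into $\D$, we list all complex symmetric operators $W_{f,\varphi}$ (Theorem \ref{T:WCO}). The list contains a family of weights built from infinite $q$-products.
\end{enumerate}

The link between these results is that a conjugation for $W_{f,\varphi}$ sends the monomials to a system of orthonormal polynomials in the Koenigs function. On an analytic curve, we compare these polynomials with their Szeg\H{o} asymptotics and use a positivity argument to show that, unless the curve is a circle centered at $0$, the asymptotic formula is exact in high degrees. When $\varphi(0)\neq0$, we prove that the curve is automatically analytic.

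We write $K_a(z)=(1-\overline az)^{-1}$, $k_a=K_a/\|K_a\|$ and $\varphi_a(z)=(a-z)/(1-\overline az)$ for $a\in\D$. The operator $U_a=W_{k_a,\varphi_a}$ is a self-adjoint unitary (see \cite[Corollary 3.2]{Le}). The $n$-th iterate of $\varphi$ is $\varphi^{[n]}$, and $\Pol_n$ is the space of polynomials of degree at most $n$. A function on $\D$ is called \emph{regular} if it extends analytically to a neighborhood of $\overline\D$. The letters $C$ and $c$ denote positive constants that may change from line to line. For the theorems of Koenigs and Denjoy--Wolff, see \cite[Chapter 2]{CM}.

\section{Eigenfunctions of weighted composition operators}

We start with two known necessary conditions, from \cite{GH} and \cite{BNo} respectively, and include the short proofs.

\begin{lemma}\label{L:necessary}
\begin{enumerate}[(a)]
\item If $W_{f,\varphi}$ is non-zero and complex symmetric and $\varphi$ is not constant, then $f$ has no zeros in $\D$ and $\varphi$ is univalent.
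\item If $C_\varphi$ is complex symmetric, then $\varphi$ fixes a point of $\D$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) the operator is injective, hence so is its adjoint. Both conclusions follow from $W_{f,\varphi}^*K_z=\overline{f(z)}K_{\varphi(z)}$.

If (b) fails, then $\varphi^{[n]}(0)\to\zeta$ for some $\zeta\in\T$. As $|\varphi^{[n]}|\le1$, this gives $(\varphi^{[n]})^k\to\zeta^k$ in $H^2$ for each $k$. The unit vector $g=J1$ is fixed by $C_\varphi^*$, so $\langle z^k,g\rangle=\zeta^k\langle1,g\rangle$ for all $k$. This forces $g=0$, a contradiction.
\end{proof}

We call a bounded operator $W=W_{f,\varphi}$ \emph{normalized} if $f$ has no zeros in $\D$, $f(0)=1$, $\varphi$ is univalent, $\varphi(0)=0$, and $\lambda=\varphi'(0)$ satisfies $0<|\lambda|<1$. Suppose that $W_{f,\varphi}$ is as in Lemma \ref{L:necessary}(a) and that $\varphi$ is a non-automorphism fixing $p\in\D$. Then $f(p)^{-1}U_pW_{f,\varphi}U_p$ is a normalized weighted composition operator with symbol $\varphi_p\circ\varphi\circ\varphi_p$.

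Let $W$ be normalized. The Koenigs function $\kappa$ is the univalent function on $\D$ with $\kappa\circ\varphi=\lambda\kappa$, $\kappa(0)=0$ and $\kappa'(0)=1$. Put
\[
h=\prod_{n\ge0}f\circ\varphi^{[n]},\qquad e_j=h\kappa^j\quad(j\ge0).
\]
Then $h$ is analytic and zero-free on $\D$, $h(0)=1$ and $f=h/(h\circ\varphi)$. For $g$ analytic on $\D$, let $L_j(g)$ be the $j$-th Taylor coefficient of $(g/h)\circ\kappa^{-1}$ at $0$. We have $L_j(e_k)=\delta_{jk}$ and $L_j(Wg)=\lambda^jL_j(g)$. Hence any eigenvector of $W$ with eigenvalue $\lambda^j$ is a multiple of $e_j$. On $H^2$ we have $L_j(g)=\langle g,v_j\rangle$, where
\begin{equation}\label{E:v}
v_j(z)=\sum_{k=0}^j\overline{L_j(z^k)}\,z^k
\end{equation}
is a monic polynomial of degree $j$, and $W^*v_j=\overline\lambda^{\,j}v_j$.

Cauchy's estimates on a small circle give $\|v_j\|\le C^{j+1}$. The coefficients of a polynomial $p$ are the numbers $L_j(h\cdot p\circ\kappa)$, so
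\begin{equation}\label{E:growth}
|p(w)|\le\|h\cdot p\circ\kappa\|\,\big(C(1+|w|)\big)^n\qquad(p\in\Pol_n,\ n\ge1,\ w\in\mathbb C).
\end{equation}
We keep this notation for every normalized operator.

The next criterion is a weighted version of the one in \cite{NS}, stated in terms of Gram matrices. Similar comparisons of Gram matrices are used in \cite{BG,SZ}. Note that completeness of the $e_j$ is not assumed.

\begin{proposition}\label{P:criterion}
A normalized operator $W$ is complex symmetric if and only if all $e_j$ belong to $H^2$ and there are non-zero numbers $c_j$ such that
\begin{equation}\label{E:Gram}
\langle v_n,v_m\rangle=c_m\overline{c_n}\,\langle e_m,e_n\rangle\qquad(m,n\ge0).
\end{equation}
In this case $Jv_j=c_je_j$ defines a conjugation with $W=JW^*J$, and
\begin{equation}\label{E:P}
Jz^k=h\cdot P_k\circ\kappa,\quad\text{where}\quad P_k(w)=\sum_{j=0}^kc_j\langle e_j,z^k\rangle w^j .
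\end{equation}
The polynomial $P_k$ has degree $k$ and leading coefficient $c_k$.
\end{proposition}

\begin{proof}
If $W=JW^*J$, then $WJv_j=\lambda^jJv_j$, so $Jv_j=c_je_j$ with $c_j\neq0$. Now \eqref{E:Gram} follows from $\langle Jx,Jy\rangle=\langle y,x\rangle$.

Conversely, assume \eqref{E:Gram}. The $v_j$ form a basis of the polynomials, so $v_j\mapsto c_je_j$ extends to a conjugate-linear isometry $J$ of $H^2$, and $JW^*=WJ$. Since $\langle Jv_m,v_n\rangle=c_m\delta_{mn}$, we have $\langle Jx,y\rangle=\langle Jy,x\rangle$ for all $x,y$. Hence $\langle J^2x,y\rangle=\langle Jy,Jx\rangle=\langle x,y\rangle$, and $J$ is a conjugation. Applying $J$ to $z^k=\sum_{j\le k}\langle z^k,e_j\rangle v_j$ gives \eqref{E:P}.
\end{proof}

\section{Composition operators induced by lens maps}

For real $\lambda$ with $0<|\lambda|<1$, the lens map with parameter $\lambda$ is
\begin{equation}\label{E:lens}
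\varphi(z)=\frac{(1+z)^\lambda-(1-z)^\lambda}{(1+z)^\lambda+(1-z)^\lambda}=\tanh(\lambda\artanh z).
\end{equation}
Its Koenigs function $\kappa=\artanh$ maps $\D$ onto the strip $|\operatorname{Im}w|<\pi/4$. Since $\varphi$ is odd, $\psi(z)=\varphi(\sqrt z)^2$ is also an analytic self-map of $\D$. The Koenigs function of $\psi$ maps $\D$ onto the inside of a parabola with focus $0$.

\begin{theorem}\label{T:lens}
Let $\varphi$ be given by \eqref{E:lens} and let $\psi(z)=\varphi(\sqrt z)^2$. Then $C_\varphi$ and $C_\psi$ are complex symmetric on $H^2$, and neither $\varphi$ nor $\psi$ is linear fractional.
\end{theorem}

\begin{proof}
The last assertion holds because $1-|\varphi(x)|$ and $1-\psi(x)$ are comparable to $(1-x)^{|\lambda|}$ as $x\uparrow1$.

For $C_\varphi$ we have $h=1$ and $\kappa^{-1}=\tanh$. By \eqref{E:v}, for small $x,y\in\mathbb C$,
\begin{equation}\label{E:lens1}
\sum_{m,n}\langle v_n,v_m\rangle x^m\overline y^{\,n}=\frac1{1-\tanh x\,\tanh\overline y}.
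\end{equation}
For $0<t<\pi$ we have $\kappa(e^{\pm it})=X(t)\pm i\pi/4$, where $X(t)=\frac12\log\cot(t/2)$. Thus $e^{r|\kappa|}\in L^2(\T)$ for $r<1$, and the series $e^{x\kappa}=\sum x^m\kappa^m/m!$ converges in $H^2$ for $|x|<1$. Adding the integrals over the two half circles gives
\[
\langle e^{x\kappa},e^{y\kappa}\rangle=\cos\Big(\frac{\pi(x-\overline y)}4\Big)\cdot\frac1\pi\int_0^\pi e^{(x+\overline y)X(t)}\,dt.
\]
For $y=0$ the left side equals $1$, and this evaluates the integral. Therefore, for small $x$ and $y$,
\[
\langle e^{x\kappa},e^{y\kappa}\rangle=\frac{\cos(\pi(x-\overline y)/4)}{\cos(\pi(x+\overline y)/4)}=\frac2{1-\tan(\pi x/4)\tan(\pi\overline y/4)}-1 .
\]
Replace $x,y$ by $4ix/\pi,\,4iy/\pi$. The product of tangents becomes $\tanh x\tanh\overline y$. Comparing coefficients with \eqref{E:lens1}, we obtain \eqref{E:Gram} with
\[
c_0=1,\qquad c_m=\frac{(4i/\pi)^m}{\sqrt2\,m!}\quad(m\ge1).
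\]
By Proposition \ref{P:criterion}, $C_\varphi$ is complex symmetric.

The subspace of even functions reduces $C_\varphi$. It is spanned by the $v_{2j}$ and contains the $e_{2j}$, so it is invariant under $J$. The restriction of $C_\varphi$ to it is therefore complex symmetric. The map $g(z)\mapsto g(z^2)$ is a unitary equivalence between $C_\psi$ and this restriction.
\end{proof}

\begin{remark}
On the Drury--Arveson space of the unit ball, the map $z\mapsto(\varphi(z_1),0,\dots,0)$ induces the operator $C_\varphi\oplus0$. So there are complex symmetric composition operators with symbols that are not linear fractional in every dimension.
\end{remark}

\section{Weighted composition operators with regular symbols}

In this section we determine the normalized complex symmetric operators for which $h$ and $\kappa$ are regular. We first show that $\kappa(\T)$ is then an analytic Jordan curve.

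\begin{lemma}\label{L:Jordan}
Let $W$ be normalized and complex symmetric, with $h$ and $\kappa$ regular. Then $h$ is zero-free and $\kappa$ is univalent on a neighborhood of $\overline\D$.
\end{lemma}

\begin{proof}
By \eqref{E:P}, $J1$ and $Jz$ are regular. Applying $J$ to their Taylor polynomials, we find $p_n,\tilde p_n\in\Pol_n$ such that $1-h\cdot p_n\circ\kappa$ and $z-h\cdot\tilde p_n\circ\kappa$ have norms $O(\theta^n)$ for some $\theta<1$. By \eqref{E:growth}, these functions are $O(C^n)$ on a fixed disk of radius greater than $1$. By the logarithmic convexity of integral means, they tend to $0$ on some disk $|z|<r$ with $r>1$. On that disk $h$ cannot vanish, and $z=\lim\tilde p_n(\kappa(z))/p_n(\kappa(z))$. So $z$ is determined by $\kappa(z)$.
\end{proof}

\begin{proposition}\label{P:rigid}
Let $W$ be normalized. Suppose that $h$ and $\kappa$ are regular and that $\kappa$ is not the identity map. Then $W$ is complex symmetric if and only if
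\begin{equation}\label{E:disk}
\kappa(z)=\frac z{1-bz},\qquad h(z)=(1-bz)^s
\end{equation}
for some $b$ with $0<|b|<1$ and some $s\in\{-1,0,1\}$.
\end{proposition}

\begin{proof}
Suppose first that $W$ is complex symmetric. By Lemma \ref{L:Jordan}, $\Gamma=\kappa(\T)$ is an analytic Jordan curve, and the image $\mu$ of the measure $|h|^2|dz|/2\pi$ under $\kappa$ has a positive real-analytic density on $\Gamma$. By \eqref{E:P}, the $P_k$ are orthonormal in $L^2(\mu)$. Norms and inner products in Steps 1--3 are those of $L^2(\mu)$.

\smallskip
\emph{Step 1: asymptotics.} This step is the classical argument of Szeg\H{o} \cite[Chapter XVI]{Sz}. Let $\Phi(w)=w/\tau+O(1)$, $\tau>0$, map the exterior of $\Gamma$ conformally onto the exterior of $\T$. There is an analytic function $S$ on the exterior of $\Gamma$, finite and zero-free there and at $\infty$, with $|S|^2d\mu=|d\Phi|/2\pi$ on $\Gamma$. Since $\Gamma$ and the density are analytic, $\Phi$ and $S$ extend across $\Gamma$, beyond a level curve $|\Phi|=\theta$ with $\theta<1$.

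The functions $E_k=S\Phi^k$, $k\in\Z$, form an orthonormal basis of $L^2(\mu)$. If $g$ is analytic on and outside $\Gamma$ and $g(w)=O(w^{k-1})$ at $\infty$, then
\begin{equation}\label{E:orth}
\langle g,E_k\rangle=(g/E_k)(\infty)=0 .
\end{equation}
Near $\infty$ we can write
\[
E_k(w)=\ell_k\sum_{i\ge0}B_i(k)w^{k-i},\qquad\ell_k=S(\infty)\tau^{-k},
\]
where each $B_i$ is a polynomial in $k$ and $B_0=1$.

For $k\geq 0$, let $F_k$ be the polynomial part of this expansion and put $R_k=F_k-E_k$. Cauchy's formula on the curve $|\Phi|=\theta$ gives $\|R_k\|=O(\theta^k)$. By \eqref{E:orth}, each $R_k$ is orthogonal to all $E_j$ with $j\ge0$. Hence, for finite sums,
\begin{equation}\label{E:Bessel}
\Big\|\sum a_kF_k\Big\|^2\ge\sum|a_k|^2 .
\end{equation}

Put $\nu_k=c_k/\ell_k$ and $G_k=F_k-P_k/\nu_k$. The polynomial $G_k$ has degree less than $k$, so it is orthogonal to both $P_k$ and $E_k$. Thus $\|G_k\|^2=\langle R_k,G_k\rangle$, and $\|G_k\|\le\|R_k\|$. The decomposition $P_k/\nu_k=E_k+(R_k-G_k)$ is orthogonal, so $|\nu_k|^{-2}=1+\|R_k-G_k\|^2$. With $\delta_k=1-|\nu_k|$, we conclude that
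\begin{equation}\label{E:delta}
0\le\delta_k\le C\theta^k,\qquad\delta_k=0\iff E_k\text{ is a polynomial}.
\end{equation}

\smallskip
\emph{Step 2: a diagonal contraction.} Write $x_k\approx y_k$ if $x_k-y_k$ decays geometrically as $k\to+\infty$. Two rational functions of $k$ that are related in this way are identical.

Let $A_i(j)$ be the coefficient of $z^i$ in $h(z)(\kappa(z)/z)^j$. It is a polynomial in $j$, and \eqref{E:P} reads $P_k(w)=\sum_{j\le k}c_jA_{k-j}(j)w^j$. Near $\infty$ we have $G_k=\sum_{l\ge1}\langle G_k,E_{k-l}\rangle E_{k-l}$. So for fixed $i$, the coefficient of $w^{k-i}$ in $G_k$ is $\ell_k\,O(k^i\theta^k)$. By the definition of $G_k$, this gives
\begin{equation}\label{E:ratio}
\frac{\nu_{k-i}}{\nu_k}\,\tau^iA_i(k-i)\approx B_i(k)\qquad\text{for each }i\ge0.
\end{equation}

We now turn \eqref{E:ratio} into an exact identity. Let $\Lambda$ be the set of $i\in\Z$ such that $\nu_{k-i}/\nu_k\approx\rho_i(k)$ for some rational function $\rho_i$. This function is unique. Since $|\nu_k|\approx1$, it has modulus $1$ on the whole real line. The set $\Lambda$ is a subgroup of $\Z$, with
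\[
\rho_{i+j}(k)=\rho_i(k)\rho_j(k-i),\qquad\rho_{-i}(k)=1/\rho_i(k+i).
\]
Choose a point $k_0$ in each coset of $\Lambda$ and put $\varepsilon_{k_0-i}=\rho_i(k_0)$ for $i\in\Lambda$. Then $|\varepsilon_k|=1$ and $\varepsilon_{k-i}/\varepsilon_k=\rho_i(k)$ for all $k\in\Z$ and $i\in\Lambda$.

If $A_i\not\equiv0$, then \eqref{E:ratio} shows that $i\in\Lambda$ and $\rho_i(k)\tau^iA_i(k-i)=B_i(k)$. If $A_i\equiv0$, it shows that $B_i\equiv0$. In both cases $\varepsilon_k\ell_kB_i(k)=\varepsilon_{k-i}\ell_{k-i}A_i(k-i)$ for all $k$, and therefore
\[
\varepsilon_kF_k(w)=\sum_{j=0}^k\varepsilon_j\ell_jA_{k-j}(j)w^j .
\]
Define a linear map $T$ on the polynomials by $Tw^j=t_jw^j$, where $t_j=\nu_j/\varepsilon_j$. The last formula says that $T(\varepsilon_kF_k)=P_k$. By \eqref{E:Bessel}, $T$ is a contraction.

The form $\langle p,\tilde p\rangle-\langle Tp,T\tilde p\rangle$ is thus positive semidefinite, and its Cauchy--Schwarz inequality gives
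\[
|1-t_m\overline{t_n}|^2\,|\langle w^m,w^n\rangle|^2\le(1-|t_m|^2)(1-|t_n|^2)\|w^m\|^2\|w^n\|^2 .
\]
As $|t_m|=1-\delta_m$ and $|1-t_m\overline{t_n}|\ge\delta_m$, we obtain
\begin{equation}\label{E:Pick}
\delta_m\,|\langle w^m,w^n\rangle|^2\le4\delta_n\,\|w^m\|^2\|w^n\|^2\qquad(m,n\ge0).
\end{equation}

\smallskip
\emph{Step 3: $\Gamma$ is a circle.} Since $\kappa$ is not the identity, $|w|$ is not constant on $\Gamma$. By analyticity, it attains its maximum $R$ at only finitely many points $w_l$. By Dirichlet's approximation theorem there is an integer $N$ with $16\,\theta^N<1$ and $\operatorname{Re}(w_l/R)^N>1/2$ for all $l$. As $m\to\infty$, the probability measures $|w|^{2m}d\mu/\|w^m\|^2$ concentrate near the points $w_l$. So for all large $m$,
\[
|\langle w^{m+N},w^m\rangle|\ge\tfrac12R^N\|w^m\|^2\ge\tfrac12\|w^m\|\,\|w^{m+N}\|,
\]
and \eqref{E:Pick} gives $\delta_m\le16\,\delta_{m+N}$. Iterating and using \eqref{E:delta}, we get $\delta_m\le C(16\,\theta^N)^j$ for every $j$. Hence $\delta_m=0$, and $E_m$ is a polynomial, for all large $m$.

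It follows that $\Phi=E_{m+1}/E_m$ is rational. It has no finite pole, because $E_m\Phi^j$ is a polynomial for every $j\ge 0$. So $\Phi$ is a polynomial of degree one and $\Gamma$ is a circle. Thus $\kappa(z)=z/(1-bz)$ with $0<|b|<1$.

Let $M\ge0$ be the least index with $\delta_M=0$. By \eqref{E:Pick}, $w^M$ is orthogonal to all $w^m$ with $m<M$. So $P_M$, and with it $E_M=P_M/\nu_M$, is a multiple of $w^M$.

\smallskip
\emph{Step 4: the function $h$.} Since $|E_M|^2d\mu=|d\Phi|/2\pi$, the measure $|w|^{2M}d\mu$ is a multiple of arc length. In other words, $|\kappa|^{2M}|h|^2$ is a multiple of $|\kappa'|$ on $\T$, and so $|h|$ is a multiple of $|1-bz|^{M-1}$ there. As $h$ is zero-free on $\overline\D$ and $h(0)=1$, we get $h=(1-bz)^s$ with $s=M-1\ge-1$.

Suppose $s\ge2$. Then $e_0=(1-bz)^s$ and $e_s=z^s$, while \eqref{E:v} gives $v_0=1$ and $v_s=\sum_{k\le s}\overline b^{\,s-k}z^k$. By \eqref{E:Gram}, in $H^2$,
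\[
\frac{|\langle v_s,v_0\rangle|}{\|v_s\|\,\|v_0\|}=\frac{|\langle e_0,e_s\rangle|}{\|e_0\|\,\|e_s\|}.
\]
Both numerators equal $|b|^s$, so $\sum_{k\le s}|b|^{2k}=\sum_{k\le s}\binom sk^2|b|^{2k}$. This is false, and the necessity of \eqref{E:disk} is proved.

\smallskip
\emph{Step 5: the converse.} Assume \eqref{E:disk}. Then
\begin{equation}\label{E:LF}
\varphi(z)=\frac{\lambda z}{1-(1-\lambda)bz},\qquad f(z)=\big(1-(1-\lambda)bz\big)^s.
\end{equation}
Denote the corresponding operator by $W_s$. After conjugating by a rotation we may take $b$ real. For $s=-1$, \eqref{E:v} gives $v_j=(z-b)^j$, and therefore
\[
U_bv_j=\sqrt{1-b^2}\,(b^2-1)^je_j .
\]
Since $U_b$ is unitary and the numbers $\langle v_m,v_n\rangle$ are real, \eqref{E:Gram} holds.

For $s\in\{0,1\}$, the space $\Pol_s$ is spanned by eigenvectors of $W_s$, and $W_s(z^{s+1}g)=\lambda^{s+1}z^{s+1}W_{-1}g$. So $W_s$ is the orthogonal sum of a copy of $\lambda^{s+1}W_{-1}$ and an operator on a space of dimension at most two. Every operator annihilated by a quadratic polynomial is complex symmetric \cite[Theorem 2]{GW}. Hence $W_s$ is complex symmetric.
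\end{proof}

When $\kappa$ is the identity, Step 3 breaks down and further solutions appear. For $0<q<1$ we write $(x;q)_\infty=\prod_{k\ge0}(1-xq^k)$.

\begin{proposition}\label{P:q}
Let $W$ be normalized, with $\varphi(z)=\lambda z$ and $h$ regular. Then $W$ is complex symmetric if and only if $h=1$ or
\begin{equation}\label{E:q}
h(z)=\frac{(\alpha z^d;q)_\infty}{(\beta z^d;q)_\infty},
\end{equation}
where $d$ is a positive integer, $0<q<1$, $|\alpha|=|\beta|=\sqrt q$ and $\alpha\ne\beta$.
\end{proposition}

\begin{proof}
Write $1/h=\sum y_mz^m$, and put $\gamma_k=\|h\|^{-2}\int_\T z^k|h|^2\,|dz|/2\pi$ for $k\in\Z$. Then
\[
\langle v_n,v_m\rangle=\sum_{k=0}^{\min(m,n)}y_{m-k}\overline{y_{n-k}},\qquad\langle e_m,e_n\rangle=\|h\|^2\gamma_{m-n}.
\]
In \eqref{E:Gram}, absorb the factor $\|h\|$ into the $c_m$. Then $|c_0|=1$, and we may take $c_0=1$. Put $r_0=0$ and $r_m=c_{m-1}/c_m$ for $m\geq1$. Taking $n=0$, and also subtracting the equation for $(m-1,n-1)$ from that for $(m,n)$, we see that \eqref{E:Gram} is equivalent to
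\begin{equation}\label{E:system}
y_m=c_m\gamma_m,\qquad\gamma_m\overline{\gamma_n}=(1-r_m\overline{r_n})\gamma_{m-n}\qquad(m,n\ge0).
\end{equation}
If $h(z)=h_1(z^d)$, then both Gram matrices are direct sums of $d$ copies of those of $h_1$. So \eqref{E:Gram} is solvable for $h$ if and only if it is solvable for $h_1$.

Suppose that \eqref{E:system} holds and $h\ne1$. Then there is a least $d\ge1$ with $\gamma_d\ne0$. Taking $m=n$ gives $1-|r_m|^2=|\gamma_m|^2$, so $|r_m|\le1$ and $|r_d|<1$. Taking $n=d$ then shows that $\gamma_m\ne0$ if and only if $\gamma_{m-d}\neq0$. Thus $\gamma_m\ne0$ exactly when $d$ divides $m$, and $h$ is a function of $z^d$. We may therefore assume $d=1$, so that all $r_m$ lie in $\D$.

Divide the equation for $(m,n)$ by that for $(m+1,n+1)$, and use $\gamma_{m+1}\overline{\gamma_1}=(1-r_{m+1}\overline{r_1})\gamma_m$. The result is
\[
1-r_m\overline{r_n}=\frac{(1-|r_1|^2)(1-r_{m+1}\overline{r_{n+1}})}{(1-r_{m+1}\overline{r_1})(1-r_1\overline{r_{n+1}})}=1-\varphi_{r_1}(r_{m+1})\overline{\varphi_{r_1}(r_{n+1})}.
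\]
Hence $\varphi_{r_1}(r_{m+1})=\omega r_m$ for a unimodular constant $\omega$, and $(r_m)$ is the orbit of $0$ under an automorphism of $\D$. Since $h$ is regular, $1-|r_m|^2=|\gamma_m|^2$ decays geometrically, so this automorphism is hyperbolic. Let $\xi$ and $\xi/\eta$ be its attracting and repelling fixed points, and let $q\in(0,1)$ be its derivative at $\xi$. Then $|\xi|=|\eta|=1$, $\eta\ne1$, and
\begin{equation}\label{E:r}
r_m=\xi\,\frac{1-q^m}{1-\eta q^m},\qquad1-r_m\overline{r_n}=\frac{q^n(1-\overline\eta)(1-\eta q^{m-n})}{(1-\eta q^m)(1-\overline\eta q^n)} .
\end{equation}
Consequently
\begin{equation}\label{E:y}
\frac{y_m}{y_{m-1}}=\frac{1-r_m\overline{r_1}}{r_m\overline{\gamma_1}}=\alpha\,\frac{1-\eta q^{m-1}}{1-q^m},\quad\text{where}\quad\alpha=\frac{q(1-\overline\eta)}{\xi\overline{\gamma_1}(1-\overline\eta q)}.
\end{equation}
From $|\gamma_1|^2=1-|r_1|^2$ and \eqref{E:r} we get $|\alpha|=\sqrt q$. By the $q$-binomial theorem \cite[Section 1.3]{GR}, the power series with constant term $1$ and coefficient ratios $\alpha(1-\eta q^{m-1})/(1-q^m)$ is $(\eta\alpha z;q)_\infty/(\alpha z;q)_\infty$. This proves \eqref{E:q} with $\beta=\eta\alpha$.

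For the converse, the case $h=1$ is clear, and in \eqref{E:q} we may take $d=1$. Put $\eta=\beta/\alpha$. On $\T$, the function $|h|^2$ agrees with
\[
\Theta(z)=\frac{(\alpha z;q)_\infty\,(q/(\alpha z);q)_\infty}{(\beta z;q)_\infty\,(q/(\beta z);q)_\infty}.
\]
We have $\Theta(qz)=\eta\Theta(z)$, and the only pole of $\Theta$ in the annulus $q\le|z|\le1$ is a simple pole at $\overline\beta$. Integrating $z^{k-1}\Theta(z)$ over the boundary of the annulus and using $\gamma_0=1$, we find
\[
\gamma_k=\overline\beta^{\,k}\frac{1-\eta}{1-\eta q^k}\qquad(k\in\Z).
\]
(This is a classical special case of Ramanujan's ${}_1\psi_1$ sum.) Define $r_m$ by \eqref{E:r} with $\xi=\overline\beta/\alpha$, and put $c_m=(r_1\cdots r_m)^{-1}$. The first equation in \eqref{E:system} follows from the $q$-binomial theorem. The second follows from \eqref{E:r} and $q=|\beta|^2$.
\end{proof}

Together, the two propositions give the main result of this section.

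\begin{theorem}\label{T:WCO}
Let $f\not\equiv0$ be regular. Let $\varphi$ be a non-constant regular self-map of $\D$, some iterate of which maps $\overline\D$ into $\D$. Let $p\in\D$ be the fixed point of $\varphi$ and put $\lambda=\varphi'(p)$. Then $W_{f,\varphi}$ is complex symmetric on $H^2$ if and only if $W_{f,\varphi}=f(p)\,U_pW_{g,\psi}U_p$, where one of the following holds.
\begin{enumerate}[(a)]
\item For some $b\in\D$ and $s\in\{-1,0,1\}$,
\[
\psi(z)=\frac{\lambda z}{1-(1-\lambda)bz}\quad\text{and}\quad g(z)=\big(1-(1-\lambda)bz\big)^s.
\]
\item $\psi(z)=\lambda z$ and $g(z)=h(z)/h(\lambda z)$, with $h$ as in \eqref{E:q}.
\end{enumerate}
\end{theorem}

\begin{proof}
Either condition implies that $f(p)\neq0$ and that $f(p)^{-1}U_pW_{f,\varphi}U_p$ is normalized. The weight and symbol of this operator again satisfy the hypotheses. So it suffices to show that a normalized operator satisfying the hypotheses is complex symmetric exactly when its weight and symbol are as in (a) or (b). If $\varphi^{[n]}(\overline\D)\subset\D$, the identities
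\begin{equation}\label{E:extend}
\kappa=\lambda^{-n}\kappa\circ\varphi^{[n]},\qquad h=(h\circ\varphi^{[n]})\prod_{k<n}f\circ\varphi^{[k]}
\end{equation}
show that $\kappa$ and $h$ are regular. The theorem now follows from Propositions \ref{P:rigid} and \ref{P:q} and formula \eqref{E:LF}.
\end{proof}

\begin{remark}
Taking $d=1$ and $\lambda=q$ in (b), we see that the operator with weight $(1-\alpha z)/(1-\beta z)$ and symbol $qz$ is complex symmetric whenever $|\alpha|=|\beta|=\sqrt q$. By \cite{BNa,Le}, the only normal operators in Theorem \ref{T:WCO} are those in (a) with $b=0$.
\end{remark}

\section{Complex symmetric composition operators}

Suppose that $\varphi$ is a univalent non-automorphism fixing $a\in\D$. The normalized operator $U_aC_\varphi U_a$ fixes the vector $U_a1=k_a$, so its function $h$ is $K_a$. We show that for $a\ne0$, complex symmetry forces the regularity that was assumed in the previous section.

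We will need the following consequence of the Beurling--Nevanlinna theorem \cite[Section 4.5]{Ra}. Let $u$ be a non-constant entire function with $\min_{|w|=t}|u(w)|\le1$ for all $t>0$, and let $M(t)=\max_{|w|=t}|u(w)|$. Then $\log^+M(t_0)\le\frac4\pi\sqrt{t_0/t}\,\log^+M(t)$ for $t_0<t$. In particular,
\begin{equation}\label{E:Beurling}
\log M(t)\ge c\sqrt t\quad\text{for all large }t.
\end{equation}

\begin{proposition}\label{P:regular}
Let $W$ be normalized and complex symmetric, with $h=K_a$ for some $a\in\D\setminus\{0\}$. Then $\kappa$ is regular.
\end{proposition}

\begin{proof}
Both $h$ and $1/h=1-\overline az$ are bounded, so all powers of $\kappa$ lie in $H^2$. Let $\Delta_n(g)$ be the distance in $H^2$ from $g$ to $\{p\circ\kappa:p\in\Pol_n\}$. By \eqref{E:P}, $\dist(Jg,\Pol_n)$ is comparable to $\Delta_n(g/h)$, uniformly in $g$ and $n$.

Take $g=1$. Since $J1=c_0K_a$ and $a\ne0$, we get $\Delta_n(z)=O(|a|^n)$. In view of \eqref{E:growth}, there are $p_n\in\Pol_n$, $n\geq1$, with
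\begin{equation}\label{E:pn}
\|z-p_n\circ\kappa\|=O(|a|^n),\qquad|p_n(w)|\le\big(C(1+|w|)\big)^n .
\end{equation}
Taking $g=z$ gives
\begin{equation}\label{E:Jz}
\dist(Jz,\Pol_n)\le C\big(|a|^n+\Delta_n(z^2)\big).
\end{equation}
Since $Jz=K_a\cdot(c_0\overline a+c_1\kappa)$, good approximation of $z^2$ will give smoothness of $\kappa$. We approximate $z^2$ by means of the identity
\begin{equation}\label{E:product}
z^2-(p_np_N)\circ\kappa=z\,(z-p_n\circ\kappa)+(p_n\circ\kappa)(z-p_N\circ\kappa).
\end{equation}
The first term on the right has norm $O(|a|^n)$.

Suppose that $\kappa$ is bounded. Then $\|p_n\circ\kappa\|_\infty\le C^n$. If $N=Ln$ for a large fixed integer $L$, the second term in \eqref{E:product} also has norm $O(|a|^n)$. So $\Delta_{(L+1)n}(z^2)=O(|a|^n)$. By \eqref{E:Jz}, the Taylor coefficients of $Jz$ decay geometrically, and $\kappa$ is regular.

It remains to exclude the case that $\kappa$ is unbounded. In that case the numbers $x_n=\|\kappa^n\|^{1/n}\ge1$ increase to $\infty$. Write $\kappa^{-1}(w)=\sum_{j\ge1}u_jw^j$ near $0$. By the definition of $L_j$ and by \eqref{E:Gram}, for $j\geq1$,
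\[
-\overline a\,u_j=L_j(1)=\langle v_0,v_j\rangle=c_j\overline{c_0}\langle e_j,K_a\rangle=c_j\overline{c_0}\,h(a)\kappa(a)^j .
\]
As $|c_j|=\|v_j\|/\|e_j\|$, we get $|u_j|\le(C_0/x_j)^j$ for a constant $C_0$. So $\kappa^{-1}$ extends to an entire function $u$, and $|u|<1$ on $\kappa(\D)$. This set is connected and unbounded and contains $0$, so it meets every circle $|w|=t$. Hence \eqref{E:Beurling} applies.

At $t=x_n/(2C_0)$, the term $|u_j|t^j$ is at most $x_n^n$ for $j<n$ and at most $2^{-j}$ for $j\ge n$. Thus $c\sqrt{x_n}\le n\log x_n+\log(n+1)$ for large $n$, which implies
\begin{equation}\label{E:moments}
x_n\le n^3\quad\text{for all large }n.
\end{equation}

Now take $N=n^2$ and consider the second term in \eqref{E:product}. On the part of $\T$ where $|\kappa|\le N^7$, its $L^2$ norm is at most $(CN^7)^n|a|^{n^2}$ by \eqref{E:pn}. On the rest of $\T$, its modulus is at most
\[
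(C|\kappa|)^{2N}\le C^{2N}N^{-14N}|\kappa|^{4N}.
\]
By \eqref{E:moments}, its $L^2$ norm there is at most $C^{2N}N^{-14N}(4N)^{12N}$. Both bounds are $O(|a|^n)$, so $\Delta_{n^2+n}(z^2)=O(|a|^n)$. By \eqref{E:Jz}, the $m$-th Taylor coefficient of $Jz$ is $O(e^{-c\sqrt m})$. Then $Jz$ is bounded, and so is $\kappa$. This contradiction completes the proof.
\end{proof}

We can now state our answer to the question of Garcia and Hammond. That the listed maps induce complex symmetric operators is known \cite{GH,NST,GZ}. What is new is that there are no others.

\begin{theorem}\label{T:CO}
Let $\varphi$ be an analytic self-map of $\D$. Assume that $\varphi(0)\ne0$ or that $\varphi$ is regular. Then $C_\varphi$ is complex symmetric on $H^2$ if and only if $\varphi$ has one of the following forms, where $a,b\in\D$ and $\lambda\in\mathbb C$:
\begin{enumerate}[(a)]
\item $\varphi(z)=\lambda z+(1-\lambda)a$;
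\item $\varphi(z)=\lambda z/\big(1-(1-\lambda)bz\big)$;
\item $\varphi(z)=(a-z)/(1-\overline az)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Constant maps are of the form (a). They induce idempotents, which are complex symmetric by \cite[Theorem 2]{GW}. By \cite{BNo,GZ}, an automorphism induces a complex symmetric operator if and only if it is a rotation or an elliptic automorphism of order two. These are exactly the automorphisms in our list. So we may assume that $\varphi$ is neither constant nor an automorphism.

If (a) holds, then $U_aC_\varphi U_a$ has $h=K_a$ and $\kappa=z/(1-\overline az)$. If (b) holds, then $C_\varphi$ has $h=1$ and $\kappa=z/(1-bz)$. In both cases $C_\varphi$ is complex symmetric by Propositions \ref{P:rigid} and \ref{P:q}.

Conversely, let $C_\varphi$ be complex symmetric. By Lemma \ref{L:necessary}, $\varphi$ is univalent and fixes a point $a\in\D$. Put $\lambda=\varphi'(a)$.

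Suppose first that $\varphi(0)\ne0$, so that $a\ne0$. The operator $U_aC_\varphi U_a$ has $h=K_a$, and its Koenigs function $\kappa$ is regular by Proposition \ref{P:regular}. The function $K_a$ is not constant and has no zeros in $\mathbb C$, so Proposition \ref{P:q} shows that $\kappa$ is not the identity. Proposition \ref{P:rigid} then gives \eqref{E:disk}, necessarily with $s=-1$ and $b=\overline a$. Hence
\[
\kappa(\varphi_a(z))=\frac{a-z}{1-|a|^2}.
\]
The equation $\kappa\circ\varphi_a\circ\varphi=\lambda\,\kappa\circ\varphi_a$ now gives (a).

Suppose next that $\varphi(0)=0$ and $\varphi$ is regular. Then $C_\varphi$ is normalized with $h=1$, and all powers of $\kappa$ lie in $H^2$. We claim that an iterate of $\varphi$ maps $\overline\D$ into $\D$. The set $\{\zeta\in\T:|\varphi(\zeta)|=1\}$ is finite, for otherwise $\varphi$ would be a univalent finite Blaschke product. So if the claim fails, some iterate $\psi=\varphi^{[m]}$ fixes a point $\zeta\in\T$.

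Let $L>1$ be a Lipschitz constant for $\psi$ on $\overline\D$, and put $z_n=(1-L^{-n}/2)\zeta$. Then $|\psi^{[n]}(z_n)-\zeta|\le1/2$. Koebe's estimate $|\kappa(z)|\ge|z|/4$ gives
\[
|\kappa(z_n)|=|\lambda|^{-mn}\,|\kappa(\psi^{[n]}(z_n))|\ge|\lambda|^{-mn}/8 .
\]
On the other hand, $|\kappa(z_n)|^j\le\|\kappa^j\|\,\|K_{z_n}\|=O(L^{n/2})$ for each fixed $j$. For large $j$ these estimates are incompatible, which proves the claim.

By \eqref{E:extend}, $\kappa$ is regular. By Proposition \ref{P:rigid}, it is either the identity or of the form \eqref{E:disk}. In both cases (b) holds.
\end{proof}

\begin{remark}
Theorem \ref{T:CO} applies to every rational self-map of $\D$. By Theorem \ref{T:lens}, its hypothesis cannot be omitted, and Proposition \ref{P:regular} is false for $a=0$.
\end{remark}

One case of the question of Garcia and Hammond on $H^2$ is not settled here, namely that of symbols which fix the origin and are not regular. For these we have the criterion of Proposition \ref{P:criterion} and the two families of Theorem \ref{T:lens}, for which $\kappa(\D)$ is a strip or the inside of a parabola. We do not know whether, up to conjugation by rotations, there are any others.

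\end{document}
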